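# Moderate deviations for stabilizing functionals: optimal range and optimal stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that sums of bounded stabilizing scores in $\mathbb R^d$ satisfy the moderate deviation principle on the whole range between the central limit theorem and the law of large numbers, provided that the radius of stabilization has a finite moment of order $d/2$. This holds for Poisson and binomial samples and in the strong topology, and the moment condition cannot be weakened. For unbounded scores we determine the optimal range of scales. Applications include random sequential packing, with a fixed number of balls or at saturation, and edge lengths of $k$-nearest neighbors graphs.

## 1. Introduction

Many statistics of random point sets are sums of scores, each determined by the points within a random distance called the radius of stabilization. Their Gaussian limit theory is well developed [2, 13]. Baryshnikov, Eichelsbacher, Schreiber and Yukich [1] proved moderate deviation principles on all intermediate scales for several bounded, exponentially stabilizing scores on Poisson samples, using couplings adapted to each model; see also [7]. Eichelsbacher, Raič and Schreiber [6] treated a general class of scores by cumulants, but on a much narrower range of scales. Both [1] and [6] leave binomial samples open. Recent work covers binomial samples in the sparse regime [15].

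In this paper we obtain the whole range for all bounded scores whose radius of stabilization has a moment of order $d/2$, on both kinds of samples. For unbounded scores we obtain the range given by their tails. Examples show that both results are optimal. The proof sorts the points by their radius of stabilization. It rests on the observation that a point with a large radius also has a large radius at every smaller scale, so that such points rarely cluster.

Let $\alpha_\lambda\to\infty$. Random elements $(Y_\lambda)$ of a topological space satisfy the moderate deviation principle (MDP) with speed $\alpha_\lambda^2$ and good rate function $I$ if $I$ has compact level sets and, for all measurable $\Gamma$,
$$-\inf_{\operatorname{int}\Gamma}I\le\liminf_{\lambda\to\infty}\alpha_\lambda^{-2}\log\mathbf P[Y_\lambda\in\Gamma]\le\limsup_{\lambda\to\infty}\alpha_\lambda^{-2}\log\mathbf P[Y_\lambda\in\Gamma]\le-\inf_{\operatorname{cl}\Gamma}I .$$
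In rate functions we read $0/0=0$ and $u/0=\infty$ for $u>0$.

Let $\mathcal B$ be the space of bounded measurable functions on $[0,1]^d$, and $\mathcal M$ the space of finite signed measures on $[0,1]^d$. The maps $\nu\mapsto\langle f,\nu\rangle:=\int f\,d\nu$, $f\in\mathcal B$, generate the *strong topology* and the $\sigma$-field on $\mathcal M$. We write $B_r(x)$ for the closed ball and $|A|$ for volume.

Fix a bounded probability density $\kappa$ on $[0,1]^d$. For $\lambda\ge1$ let $\mathcal P_\lambda$ be a Poisson process on $W_\lambda:=[0,\lambda^{1/d}]^d$ with intensity $\kappa(\lambda^{-1/d}\,\cdot)$, whose points carry i.i.d. marks. Let $\mathcal X_n$ consist of $n$ i.i.d. marked points, so that it is distributed as $\mathcal P_n$ conditioned to have $n$ points. A measurable score $\xi(x;\mathcal X)$ induces the measures
$$\mu_\lambda:=\sum_{x\in\mathcal P_\lambda}\xi(x;\mathcal P_\lambda)\delta_{\lambda^{-1/d}x},\qquad \rho_n:=\sum_{x\in\mathcal X_n}\xi(x;\mathcal X_n)\delta_{n^{-1/d}x}.$$
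Throughout, $\nu_\lambda$ stands for either $\mu_\lambda$ or, with $\lambda$ an integer, $\rho_\lambda$. We put $\bar\nu_\lambda:=\nu_\lambda-\mathbb E\nu_\lambda$.

## 2. Random sequential packing

Balls of unit volume, centered at the points of $\mathcal X$, arrive in the order of i.i.d. uniform marks in $[0,1]$. A ball is accepted unless it overlaps a ball accepted earlier. Let $\xi(x;\mathcal X)$ be the indicator that the ball at $x$ is accepted.

### 2.1. MDP on Poisson and binomial samples

Let $\kappa$ be continuous. With $\mathcal H_z$ a homogeneous Poisson process of intensity $z$, put
$$V(z):=\mathbb E\xi(\mathbf 0;\mathcal H_z)^2+z\int\Big(\mathbb E\big[\xi(\mathbf 0;\mathcal H_z\cup y)\,\xi(y;\mathcal H_z\cup\mathbf 0)\big]-\big(\mathbb E\xi(\mathbf 0;\mathcal H_z)\big)^2\Big)dy,$$
$$\delta(z):=\mathbb E\xi(\mathbf 0;\mathcal H_z)+z\int\mathbb E\big[\xi(\mathbf 0;\mathcal H_z\cup y)-\xi(\mathbf 0;\mathcal H_z)\big]dy,$$
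and set $w:=V(\kappa)\kappa$ and $g:=\delta(\kappa)\kappa$. By [2, 13], $\lambda^{-1}\operatorname{Var}\langle f,\nu_\lambda\rangle$ converges to
$$\sigma^2(f):=\int f^2w\quad(\text{Poisson}),\qquad \sigma^2(f):=\int f^2w-\Big(\int fg\Big)^2\quad(\text{binomial}).$$

**Theorem 2.1 (MDP for packing measures).** *Let $\alpha_\lambda\to\infty$ and $\alpha_\lambda=o(\lambda^{1/2})$. For Poisson and for binomial samples, and for each $f\in\mathcal B$, the family $\alpha_\lambda^{-1}\lambda^{-1/2}\langle f,\bar\nu_\lambda\rangle$ satisfies the MDP with speed $\alpha_\lambda^2$ and good rate function $u^2/(2\sigma^2(f))$. The family $\alpha_\lambda^{-1}\lambda^{-1/2}\bar\nu_\lambda$ satisfies the MDP on $\mathcal M$, in the strong topology, with the same speed and good rate function*
$$I(\nu):=\sup_{f\in\mathcal B}\Big(\langle f,\nu\rangle-\tfrac12\sigma^2(f)\Big).\tag{2.1}$$

**Remarks.** (i) For Poisson samples, continuous $f$ and the weak topology, this is Theorems 2.1 and 2.2 of [1]. The binomial case is left open in Remark (iii) after Theorem 2.1 there. The strong topology is conjectured in Remark (ii) after Theorem 2.3 there, and was obtained in [6] for Poisson samples on a restricted range.

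(ii) The rate $I(\nu)$ is infinite unless $\nu$ has a density $\psi$ with $\int\psi^2/w<\infty$. In that case it equals $\frac12\int\psi^2/w$ for Poisson samples. For binomial samples one adds $\frac12(\int\psi g/w)^2/(1-\int g^2/w)$.

### 2.2. MDP at saturation

Now let infinitely many balls arrive at i.i.d. uniform positions in $W_\lambda$. Let $\mu_\lambda^{\rm sat}$ have a unit mass at $\lambda^{-1/d}x$ for each accepted center $x$. By Theorems 1.1 and 1.2 of [16], there is $\sigma_{\rm sat}^2>0$ such that $\lambda^{-1}\operatorname{Var}\langle f,\mu^{\rm sat}_\lambda\rangle\to\sigma^2_{\rm sat}\int f^2$ for continuous $f$.

**Theorem 2.2.** *Let $\alpha_\lambda\to\infty$ and $\alpha_\lambda=o(\lambda^{1/2})$. For continuous $f$, the family $\alpha_\lambda^{-1}\lambda^{-1/2}\langle f,\bar\mu^{\rm sat}_\lambda\rangle$ satisfies the MDP with speed $\alpha_\lambda^2$ and good rate function $u^2/(2\sigma_{\rm sat}^2\int f^2)$.*

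Taking $f\equiv1$ adds an MDP on the whole range to the central limit theorem of [16] for the jamming number.

## 3. General stabilizing functionals

The score $\xi$ may now depend on $\lambda$ and need not be translation invariant. Configurations are finite marked subsets of $\lambda^{1/d}\operatorname{supp}\kappa$.

**Definition 3.1.** A measurable $R(x;\mathcal X)\in[0,\infty]$ is a *radius of stabilization* if, whenever $R(x;\mathcal X)\le r$ and $\mathcal X'$ agrees with $\mathcal X$ in $B_r(x)$, we have $R(x;\mathcal X')\le r$ and $\xi(x;\mathcal X')=\xi(x;\mathcal X)$. Its tail is
$$\tau(r):=\sup_{\lambda\ge1}\sup_x\mathbf P[R(x;\mathcal P_\lambda\cup x)>r],$$
where the inserted point carries an independent mark.

The smallest radius of stabilization in the usual sense [13] has this property.

Put $\Xi(A):=\sum_{x\in\mathcal P_\lambda\cap A}|\xi(x;\mathcal P_\lambda)|$. For $\beta\in(0,1]$ we say that $(\mathrm M_\beta)$ holds if there are $\theta,C_0>0$ such that
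$$\mathbb E\exp\big(\theta\,\Xi(A)^\beta\big)\le e^{C_0|A|}$$
for all $\lambda\ge1$ and all finite unions $A$ of unit lattice cubes. We assume one of the following, and set $\beta:=1$ in the first two cases.

- **(A)** $\xi$ is uniformly bounded and $\int_1^\infty r^{d/2-1}\tau(r)\,dr<\infty$.
- **(B)** $(\mathrm M_1)$ holds and $\tau(r)=O(r^{-q})$ for some $q>d/2$.
- **(C)** $(\mathrm M_\beta)$ holds with $\beta<1$, and $\tau(r)=O(\exp(-r^b))$ for some $b>0$.

These conditions concern only Poisson samples. The admissible scales are
$$\alpha_\lambda\to\infty,\qquad \alpha_\lambda=o\big(\lambda^{\beta/(4-2\beta)}\big).\tag{3.1}$$
Under (A) or (B) this is the whole range $\alpha_\lambda=o(\lambda^{1/2})$.

**Theorem 3.1 (MDP on Poisson and binomial samples).** *Assume (A), (B) or (C), together with (3.1), and let $f\in\mathcal B$. Then $\operatorname{Var}\langle f,\nu_\lambda\rangle=O(\lambda)$. Along any sequence $\lambda\to\infty$ on which $\lambda^{-1}\operatorname{Var}\langle f,\nu_\lambda\rangle$ has a limit $\sigma^2(f)$, the family $\alpha_\lambda^{-1}\lambda^{-1/2}\langle f,\bar\nu_\lambda\rangle$ satisfies the MDP with speed $\alpha_\lambda^2$ and good rate function $u^2/(2\sigma^2(f))$.*

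**Theorem 3.2 (Measure level MDP).** *Suppose in addition that $\sigma^2(f)$ exists for all continuous $f$. Then it exists for all $f\in\mathcal B$, and $\alpha_\lambda^{-1}\lambda^{-1/2}\bar\nu_\lambda$ satisfies the MDP on $\mathcal M$, in the strong topology, with speed $\alpha_\lambda^2$ and good rate function (2.1).*

Condition $(\mathrm M_\beta)$ follows from a tail bound on a single score. Suppose that, for some $a,\theta>0$,
$$\sup_{\lambda,x}\mathbb E\exp\big(\theta|\xi(x;\mathcal P_\lambda\cup x)|^{1/a}\big)<\infty,\tag{3.2}$$
and put $\beta=1/(1+a)$. If $N(A)$ is the number of points in $A$, then $\Xi(A)\le N(A)\max_A|\xi|$, and hence $\Xi(A)^\beta\le N(A)+\max_A|\xi|^{1/a}$. The Mecke formula gives $\mathbb E\exp(\theta\max_A|\xi|^{1/a})\le1+C|A|$, and $(\mathrm M_\beta)$ follows by the Cauchy–Schwarz inequality. The range (3.1) is then $\alpha_\lambda=o(\lambda^{1/(2+4a)})$.

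**Theorem 3.3 (Optimality).** *Let $\kappa\equiv1$ and $f\equiv1$, and let $\alpha_\lambda\to\infty$ with $\alpha_\lambda=o(\lambda^{1/2})$.*

*(i) For every finite random variable $\varrho\ge0$ with $\mathbb E\varrho^{d/2}=\infty$ there is a translation invariant score with $|\xi|\le1$ and $\tau(r)=\mathbf P[\varrho>r]$ such that, for all such $\alpha_\lambda$ and all $u>0$,*
$$\alpha_\lambda^{-2}\log\mathbf P\big[\langle 1,\bar\mu_\lambda\rangle>u\alpha_\lambda\lambda^{1/2}\big]\to0 .$$
*In particular, no MDP with a good rate function holds.*

*(ii) For every $a>0$ there is a translation invariant score satisfying (3.2) and $\tau(r)=O(e^{-cr^d})$ with the following property. Unless $\alpha_\lambda=o(\lambda^{1/(2+4a)})$, the MDP for $\alpha_\lambda^{-1}\lambda^{-1/2}\langle1,\bar\mu_\lambda\rangle$ fails for every rate function $u^2/(2\sigma^2)$ with $\sigma^2<\infty$.*

**Remarks.** (i) The birth-growth, germ-grain and nearest neighbor scores of [1] are bounded and exponentially stabilizing, so they satisfy (A).

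(ii) The authors of [6] expected the Gaussian MDP to break down far from the central limit scale in their general setting, which is that of (3.2) with a stretched exponential tail of $R$. Theorems 3.1 and 3.3(ii) locate the breakdown exactly. It depends only on the tail of the score, and it does not occur for bounded scores. Unlike [6], we require $\kappa$ to have bounded support, and we give no explicit deviation bounds. We do not claim that the condition on $\tau$ in (C) is optimal.

(iii) The exponent $d/2$ also occurs in the work of Harvey and Peres [10] and Gabor [9] on the informational variance of finitary codes. For finitary factors of i.i.d. fields, see [3] for central limit theorems, and [4] for Gaussian concentration when the coding volume has a second moment.

## 4. $k$-nearest neighbors random graphs

Fix $k\ge1$ and $\gamma>0$. Let $\xi(x;\mathcal X):=\sum_y|x-y|^\gamma$, where $y$ runs over the $k$ nearest neighbors of $x$, or over all other points if there are fewer than $k$. Assume that $\kappa$ is continuous and bounded away from zero on $[0,1]^d$. The limits $\sigma^2(f)$ exist for both kinds of samples by the general theorems of [13].

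**Theorem 4.1.** *The MDPs of Theorems 3.1 and 3.2 hold for $\alpha_\lambda=o(\lambda^{1/2})$ if $\gamma\le d$, and for $\alpha_\lambda=o(\lambda^{d/(4\gamma-2d)})$ if $\gamma>d$. For $\gamma>d$, Poisson samples and $f\equiv1$, the MDP fails for every other scale $\alpha_\lambda\to\infty$ with $\alpha_\lambda=o(\lambda^{1/2})$.*

**Remark.** The total edge length, $\gamma=1$, thus satisfies the MDP on the whole range in every dimension. The failure for $\gamma>d$ reflects the condensation found on the large deviation scale in [11].

## 5. Proof of the moderate deviation principles

We may assume that $\|f\|_\infty\le1$, and that $|\xi|\le1$ under (A). Put
$$\varphi(x):=f(\lambda^{-1/d}x)\xi(x),\qquad F:=\sum_x\varphi(x),\qquad \alpha:=\alpha_\lambda,\qquad t:=\alpha\lambda^{-1/2}.$$
Besides the scales (3.1), we allow $\alpha\equiv1$. In both cases $t\to0$, and
$$\alpha^2+\log\lambda=o\big((\alpha\sqrt\lambda)^\beta\big).\tag{5.1}$$

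Let $N$ be the total number of points. In this section $\mathbf P$, $\mathbb E$, $\operatorname{Var}$, $\operatorname{Cov}$ and the centering $\bar Z:=Z-\mathbb EZ$ refer to Poisson samples. We write $\mathbb E':=\mathbb E[\,\cdot\mid N=\lambda]$ for binomial samples, and $\mathbb E^\circ$, $\mathbf P^\circ$, $\operatorname{Var}^\circ$ for either kind. Constants $c,C>0$ do not depend on $\lambda$, on $f$, or on the parameters $s$ and $J$ below, unless indicated by a subscript.

### 5.1. Levels

Let $\mathcal D_j$, $j\ge0$, be the family of half-open dyadic cubes of side $2^j$. For $Q\in\mathcal D_j$ let $Q^*$ be the concentric cube of side $3\cdot2^j$. Call a random variable *$Q$-local* if it is a function of the input in $Q^*$. The family $\mathcal D_j$ splits into $3^d$ classes, within each of which the cubes $Q^*$ are disjoint. By Hölder's inequality, $Q$-local variables $Z_Q$, $Q\in\mathcal D_j$, therefore satisfy
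$$\log\mathbb E\exp\Big(\sum_QZ_Q\Big)\le3^{-d}\sum_Q\log\mathbb E\exp(3^dZ_Q).\tag{5.2}$$

Under (A) put $b_j:=1$. Otherwise fix $q\in(d/2,3d/4)$ with $\tau(r)=O(r^{-q})$, and put $\varepsilon:=(q-d/2)/2$ and $b_j:=2^{\varepsilon j}$. The *level* of a point is
$$\ell(x):=\inf\{j\ge0:\ R(x)\le2^j,\ |\xi(x)|\le b_j\}.$$
For $x\in Q\in\mathcal D_j$ and $i\le j$, the input in $Q^*$ determines whether $\ell(x)=i$, and in that case it determines $\varphi(x)$. Hence
$$U_Q:=\#\{x\in Q:\ \ell(x)>j\},\qquad Q\in\mathcal D_j,$$
is $Q$-local. It is classical to control approximation errors through such local counts; see for instance [17].

We have $\mathbb EU_Q\le\pi_j|Q|$, where
$$\pi_j:=C\tau(2^j)+C\exp(-2^{cj}).$$
The first term comes from the Mecke formula. The second accounts for $|\xi(x)|>b_j$ under (B) and (C), since for a unit cube $A$ condition $(\mathrm M_\beta)$ gives $\mathbb E[N(A);\Xi(A)>b_j]\le C\exp(-\theta b_j^\beta/2)$.

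Define
$$p_j:=\sum_{i\le j}2^{-3d(j-i)/4}\pi_i,\qquad a_j:=b_j2^{jd/2}p_j,\qquad \eta_j:=\sum_{i\ge j}a_i .$$
Then $p_j\ge\pi_j$, $p_{j+1}\ge2^{-3d/4}p_j$ and $a_j\ge c2^{-jd/4}$. Under (A) we have $\sum_j a_j\le C\sum_i2^{id/2}\pi_i<\infty$. Under (B) and (C) we have $a_j\le C2^{-\varepsilon j}$. In all cases $\eta_j\downarrow0$.

The next lemma says that $U_Q$ has exponential tails on the scale of the bound $p_j|Q|$ for its mean, although it can be as large as $N(Q)$.

**Lemma 5.1.** *There is a constant $K$ such that, with $M_j:=K2^{jd}p_j$,*
$$\mathbb E\exp(U_Q/M_j)\le2\qquad\text{for all }\lambda\ge1,\ j\ge0,\ Q\in\mathcal D_j .$$

**Proof.** Suppose that $U\ge0$, $\mathbb Ee^{U/M}\le2$ and $0<h\le1/M$. Splitting according to whether $hU\le1$ gives
$$\mathbb Ee^{hU}\le1+2h\,\mathbb EU+2e^{1-1/(hM)}.\tag{5.3}$$

Fix a large integer $k$. We pass from $j$ to $j+k$. For $Q\in\mathcal D_{j+k}$ we have $U_Q\le\sum U_{Q'}$, where $Q'$ runs over the $2^{kd}$ subcubes of $Q$ in $\mathcal D_j$. Take $h:=3^d/M_{j+k}$, so that $hM_j\le3^d2^{-kd/4}\le1$. By (5.2) and (5.3),
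$$\log\mathbb E\exp(U_Q/M_{j+k})\le\frac{2p_j}{Kp_{j+k}}+2^{kd+1}\exp\big(1-3^{-d}2^{kd/4}\big).$$
Choose $k$ so that the second term is at most $1/4$. The first term is at most $2^{1+3kd/4}/K$, which is at most $1/4$ for large $K$. This proves the induction step. The cases $j<k$ hold for large $K$ because $U_Q\le N(Q)$, a Poisson variable with bounded mean. ∎

We cut the levels off at
$$m:=\min\{j:\ t2^{jd/2}\ge\eta_j^{1/2}\}.$$
Then $m\to\infty$, and minimality gives $t2^{md/2}\le2^{d/2}\eta_{m-1}^{1/2}$. Using also $2^{md/2}p_m\le\eta_m$ and $\eta_m\ge c2^{-md/4}$, we obtain for large $\lambda$
$$t2^{md/2}\to0,\qquad 2^{md}=o(\lambda),\qquad 2^{md}\ge1/t,\qquad p_m/t+tM_m\le C\eta_m^{1/2}.\tag{5.4}$$
Put
$$F_m:=\sum_{\ell(x)\le m}\varphi(x),\qquad T:=\sum_{\ell(x)>m}|\xi(x)|,$$
so that $|F-F_m|\le T$.

### 5.2. Transfer to binomial samples

Since $\mathbf P[N=\lambda]\ge c\lambda^{-1/2}$, every $Z\ge0$ satisfies $\mathbb E'Z\le C\sqrt\lambda\,\mathbb EZ$. For sums of local variables the factor $\sqrt\lambda$ can be removed.

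**Lemma 5.2.** *For large $\lambda$, the cubes of $\bigcup_{j\le m}\mathcal D_j$ can be split into classes $\mathcal C_1,\mathcal C_2$ such that, for all $Q$-local variables $Z_Q$,*
$$\mathbb E'\exp\Big(\sum_QZ_Q\Big)\le C\max_{i=1,2}\mathbb E\exp\Big(2\sum_{Q\in\mathcal C_i}Z_Q\Big).$$

**Proof.** Let $Z\ge0$ be a function of the input in a set $D$ with $\mathbb EN(D)\le3\lambda/4$. By independence,
$$\mathbb E'Z\le\mathbb EZ\cdot\frac{\max_n\mathbf P[N(D^c)=n]}{\mathbf P[N=\lambda]}\le C\,\mathbb EZ,$$
because $N(D^c)$ is Poisson with mean at least $\lambda/4$.

Choose a hyperplane orthogonal to the first axis which bisects the intensity measure. Sort the cubes by the side on which their centers lie. Since $\kappa$ is bounded and $2^m=o(\lambda^{1/d})$, the union of the $Q^*$ over either class has intensity mass $\lambda/2+o(\lambda)$. Apply the Cauchy–Schwarz inequality and the preceding bound. ∎

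### 5.3. Points above the cutoff

**Lemma 5.3.** *For every $s>0$ and all large $\lambda$,*
$$\mathbf P^\circ\big[T>y\alpha\sqrt\lambda\big]\le C\exp\big(\alpha^2(1-sy^\beta)\big)\qquad\text{for all }y>0.\tag{5.5}$$
*Consequently $\mathbb E^\circ T^2=o(\alpha^2\lambda)$.*

**Proof.** Integrating (5.5) gives $\mathbb E^\circ T^2\le Cs^{-2/\beta}\alpha^2\lambda$ for large $\lambda$. As $s$ is arbitrary, the last claim follows. It suffices to prove (5.5) when $sy^\beta\ge1$.

*Case (A).* Let $U:=\sum_{Q\in\mathcal D_m}U_Q$. Lemma 5.1 and Jensen's inequality give $\log\mathbb Ee^{hU_Q}\le hM_m$ for $0\le hM_m\le1$. At most $C\lambda2^{-md}$ cubes of $\mathcal D_m$ meet $W_\lambda$. By (5.2) and Lemma 5.2,
$$\mathbb E^\circ e^{hU}\le C\exp(Ch\lambda p_m)\qquad\text{for }0\le hM_m\le c.\tag{5.6}$$
By (5.4) we may take $h=st$, and then $h\lambda p_m=o(\alpha^2)$. Since $T\le U$, Markov's inequality gives (5.5).

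For the other two cases we use the following observation. If a random variable $Z$ satisfies
$$\mathbb Ee^Z\le\exp(C\lambda t^3)=\exp(o(\alpha^2)),\tag{5.7}$$
then
$$\mathbf P^\circ\big[Z>c(y\alpha\sqrt\lambda)^\beta\big]\le C\sqrt\lambda\exp\big(o(\alpha^2)-c(y\alpha\sqrt\lambda)^\beta\big).$$
By (5.1), for large $\lambda$ this is at most the right side of (5.5), uniformly over $sy^\beta\ge1$.

*Case (B).* Put $H:=C_0+3\log(1/t)$ and $Z:=\max_A(\theta\,\Xi(A)-H|A|)$. The maximum is over all unions of unit cubes meeting $W_\lambda$, including the empty union. By $(\mathrm M_1)$,
$$\mathbb Ee^Z\le\sum_At^{3|A|}\le(1+t^3)^{C\lambda},$$
so (5.7) holds. Taking for $A$ the union of the unit cubes that contain a point of level above $m$, we get $\theta T\le Z+HU$.

By (5.4), $\eta_m\le C2^{-\varepsilon m}\le Ct^{\varepsilon/d}$, so $H\eta_m^{1/2}\to0$. The bound (5.6), whose proof did not use (A), therefore applies with $h=2stH/\theta$, and again $h\lambda p_m=o(\alpha^2)$. This controls $HU$, and the observation above controls $Z$.

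*Case (C).* We show that $Z:=\theta'T^\beta$ satisfies (5.7) for some $\theta'>0$. The argument is a multiscale count of sets in the spirit of [8].

For a large constant $j_0\ge2$, all $j\ge j_0$ and all $Q\in\mathcal D_j$,
$$\mathbf P[U_Q\ge1]\le2^{jd}\pi_j\le\exp(-2^{cj}).$$
Let $\mathcal A$ be the union of the cubes of $\mathcal D_{j_0}$ that contain a point of level above $m$. Then $T\le\Xi(\mathcal A)$.

For a possible value $A$ of $\mathcal A$, let $n_j(A)$ be the number of cubes of $\mathcal D_j$ meeting $A$. If $\mathcal A=A$ and $j_0\le j\le m$, each of these cubes has $U_Q\ge1$. At least a fraction $3^{-d}$ of these events are independent. Hence
$$\mathbf P[\mathcal A=A]\le\exp\big(-3^{-d}2^{cj}n_j(A)\big)\qquad(j_0\le j\le m).$$
Averaging the exponents with weights $j^{-2}$, whose sum is less than one, gives
$$\mathbf P[\mathcal A=A]^{1/2}\le\exp\Big(-\sum_{j=j_0}^mg_jn_j(A)\Big),\qquad g_j:=\frac{2^{cj}}{2\cdot3^dj^2}.$$
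Take $j_0$ so large that $g_j\ge C_0+2^d$ for all $j\ge j_0$, and put $\theta':=2^{-j_0d-1}\theta$. By $(\mathrm M_\beta)$ and Jensen's inequality, $\mathbb E\exp(2\theta'\Xi(A)^\beta)\le e^{C_0n_{j_0}(A)}$. The Cauchy–Schwarz inequality now yields
$$\mathbb Ee^Z\le\sum_A\exp\Big(C_0n_{j_0}(A)-\sum_{j=j_0}^mg_jn_j(A)\Big).$$

Let $z_j$ denote this sum with $m$ replaced by $j$ and with $A$ ranging over the nonempty unions of cubes of $\mathcal D_{j_0}$ inside one cube of $\mathcal D_j$. Then
$$z_{j_0}=e^{C_0-g_{j_0}},\qquad z_j=e^{-g_j}\big((1+z_{j-1})^{2^d}-1\big).$$
By induction $z_j\le1$, and so $z_m\le2^{2^d}e^{-g_m}$. Since $2^{md}\ge1/t$, we have $z_m\le t^3$ for large $\lambda$. Thus $\mathbb Ee^Z\le(1+z_m)^{C\lambda}\le\exp(C\lambda t^3)$. ∎

### 5.4. Approximation by independent blocks

Fix integers $0\le J<L$. Call $Q\in\mathcal D_J$ *inner* if $Q^*$ lies in a single cube of $\mathcal D_L$. Let $G$ be the sum of $\varphi(x)$ over the points of level at most $J$ that lie in inner cubes. Then
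$$G=\sum_{B\in\mathcal D_L}G_B,$$
where $G_B$ is a function of the input in $B$ and $|G_B|\le b_JN(B)$. Note that $G$ does not depend on $\alpha$.

**Lemma 5.4.** *For each $J$ one can choose $L$ such that, for every $s\in\mathbb R$ and all large $\lambda$,*
$$\log\mathbb E^\circ\exp\big(st(\bar F_m-\bar G)\big)\le C+Cs^2\alpha^2\eta_J^2,\tag{5.8}$$
$$\operatorname{Var}(F-G)\le C\eta_J^2\lambda,\qquad \operatorname{Var}G\le C_J\lambda\int|f|\kappa.\tag{5.9}$$

**Proof.** Write $F_m-G=\sum_{j=J}^mS_j$ with $S_j=\sum_{Q\in\mathcal D_j}Y_Q$, as follows. For $j>J$, the variable $Y_Q$ is the sum of $\varphi(x)$ over the points of $Q$ of level $j$. For $j=J$, it is the sum over the points of $Q$ of level at most $J$ if $Q$ is not inner, and zero otherwise. Each $Y_Q$ is $Q$-local.

By Taylor's formula, $\mathbb Ee^{|Y|/M}\le2$ implies $\log\mathbb Ee^{h\bar Y}\le Ch^2M^2$ for $|h|M\le1/2$.

For $j>J$ we have $|Y_Q|\le b_j\sum U_{Q'}$, summed over the $2^d$ children of $Q$. By Lemma 5.1, convexity and $M_{j-1}\le M_j$, we may take
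$$M=2^db_jM_j=2^dK\,a_j2^{jd/2}.$$
At most $C\lambda2^{-jd}$ cubes contribute, so (5.2) gives
$$\log\mathbb Ee^{h\bar S_j}\le Ch^2\lambda a_j^2\qquad\text{for }|h|a_j2^{jd/2}\le c.$$

For $j=J$ we have $|Y_Q|\le b_JN(Q)$, and for large $\lambda$ at most $C_J2^{-L}\lambda$ cubes contribute. Choosing $L$ large, we get $\log\mathbb Ee^{h\bar S_J}\le h^2\lambda a_J^2$ for $|h|\le c_J$.

Hölder's inequality with weights $a_j/\eta_J$ now gives
$$\log\mathbb E\exp\big(h(\bar F_m-\bar G)\big)\le\sum_{j=J}^m\frac{a_j}{\eta_J}\,C\Big(\frac{h\eta_J}{a_j}\Big)^2\lambda a_j^2\le Ch^2\lambda\eta_J^2,\tag{5.10}$$
provided that $|h|2^{md/2}\le c_J$, with a smaller $c_J$ if necessary. The same bound holds for the sum over any subfamily of the cubes. By (5.4) we may take $h=st$ or $h=2st$, and (5.8) follows with the help of Lemma 5.2.

Letting $h\to0$ in (5.10) gives $\operatorname{Var}(F_m-G)\le C\eta_J^2\lambda$. Use this with $\alpha\equiv1$, for which $\mathbb ET^2=o(\lambda)$, to get the first bound in (5.9). The second follows from the independence of the $G_B$, the bound
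$$G_B^2\le b_J^2N(B)\sum_{x\in B}|f(\lambda^{-1/d}x)|,$$
and the Mecke formula. ∎

For a Poisson functional $Z$, put $v(Z):=\operatorname{Var}Z$ when treating Poisson samples. When treating binomial samples, put
$$v(Z):=\min_{z\in\mathbb R}\operatorname{Var}(Z-zN)=\operatorname{Var}Z-\lambda^{-1}\operatorname{Cov}(Z,N)^2 .$$
In both cases $v^{1/2}$ is a seminorm bounded by the standard deviation. By (5.9), $v(F)\le\operatorname{Var}F=O(\lambda)$, and for large $\lambda$
$$|v(F)-v(G)|\le C\eta_J\lambda.\tag{5.11}$$

**Lemma 5.5.** *For fixed $J$, $L$ and $s$, we have $\log\mathbb E^\circ e^{st\bar G}=\frac12s^2t^2v(G)+o(\alpha^2)$.*

**Proof.** Constants here may depend on $J$, $L$ and $s$. Put
$$\Psi(h,\zeta):=\log\mathbb Ee^{h\bar G+\zeta\bar N}=\sum_B\log\mathbb Ee^{h\bar G_B+\zeta\bar N(B)}.$$
There are $O(\lambda)$ nonzero terms. Each expectation on the right is analytic and within $1/2$ of $1$ on a fixed complex neighborhood of the origin. Hence the third derivatives of $\Psi$ are $O(\lambda)$ near the origin. Put $h:=st$. Since $\lambda|h|^3=o(\alpha^2)$, Taylor's formula settles the Poisson case.

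For binomial samples we use the classical Fourier approach to conditioned sums (see [12]). We have
$$\partial_\zeta\Psi=h\operatorname{Cov}(G,N)+\zeta\lambda+O\big(\lambda(h^2+\zeta^2)\big).$$
By the intermediate value theorem this vanishes at some real $\zeta=-h\operatorname{Cov}(G,N)/\lambda+O(h^2)$. At this point $\Psi(h,\zeta)=\frac12h^2v(G)+O(\lambda|h|^3)$. If $\tilde{\mathbf P}$ has density proportional to $e^{hG+\zeta N}$, then
$$\mathbb E'e^{h\bar G}=e^{\Psi(h,\zeta)}\,\frac{\tilde{\mathbf P}[N=\lambda]}{\mathbf P[N=\lambda]}.$$
It remains to show that the ratio tends to one.

Under $\tilde{\mathbf P}$ the $N(B)$ are independent, and $N$ has mean $\lambda$ and variance $\lambda(1+o(1))$. The bound on third derivatives gives
$$\tilde{\mathbb E}e^{iy(N-\lambda)/\sqrt\lambda}\to e^{-y^2/2}\qquad(y\in\mathbb R).$$
The $O(\lambda)$ nonzero means $\mathbb EN(B)$ are bounded and sum to $\lambda$, so at least $c\lambda$ of them exceed $c$. For these blocks, $N(B)$ takes each of the values $0$ and $1$ with $\tilde{\mathbf P}$-probability at least $c$. Hence $|\tilde{\mathbb E}e^{iyN}|\le e^{-c\lambda y^2}$ for $|y|\le\pi$. Fourier inversion and dominated convergence give $\tilde{\mathbf P}[N=\lambda]\sim(2\pi\lambda)^{-1/2}\sim\mathbf P[N=\lambda]$. ∎

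**Proposition 5.1.** *For every $s\in\mathbb R$,*
$$\alpha^{-2}\log\mathbb E^\circ e^{st\bar F_m}-\frac{s^2v(F)}{2\lambda}\to0.$$

**Proof.** Write $\Lambda(Z):=\log\mathbb E^\circ e^{stZ}$ and $\Delta:=\bar F_m-\bar G$. For conjugate exponents $r\in(1,2]$ and $r'$, Hölder's inequality gives
$$r\Lambda(\bar G/r)-\frac r{r'}\Lambda(-r'\Delta/r)\le\Lambda(\bar F_m)\le\frac1r\Lambda(r\bar G)+\frac1{r'}\Lambda(r'\Delta).$$
Apply Lemma 5.5, (5.8) and (5.11), recalling that $\alpha\ge1$ for large $\lambda$ and that $1/r'\le r-1$. The upper limit of the absolute value of the difference in the statement is at most $C_s(r-1+\eta_J+r'\eta_J^2)$. Let $J\to\infty$ and then $r\downarrow1$. ∎

### 5.5. Proof of Theorems 3.1 and 3.2

**Proof of Theorem 3.1.** First take $\alpha\equiv1$. Along any subsequence on which $v(F)/\lambda$ converges, Proposition 5.1 shows that the Laplace transform of $\lambda^{-1/2}\bar F_m$ converges everywhere to that of a centered Gaussian law. The first two moments therefore converge as well. Since $\mathbb ET^2$ and $\mathbb E^\circ T^2$ are $o(\lambda)$, we obtain
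$$\mathbb E^\circ F=\mathbb EF+o(\sqrt\lambda),\qquad \operatorname{Var}^\circ F=v(F)+o(\lambda).\tag{5.12}$$
In particular $\operatorname{Var}^\circ F=O(\lambda)$, and $v(F)/\lambda\to\sigma^2(f)$ along the given sequence.

Now let $\alpha$ satisfy (3.1). By Proposition 5.1 and the Gärtner–Ellis theorem [5, Theorem 2.3.6], $\bar F_m/(\alpha\sqrt\lambda)$ satisfies the asserted MDP. By (5.12) and Lemma 5.3,
$$|F-\mathbb E^\circ F-\bar F_m|\le T+\mathbb ET+o(\sqrt\lambda)=T+o(\alpha\sqrt\lambda).$$
By (5.5), $\alpha^{-2}\log\mathbf P^\circ[T>y\alpha\sqrt\lambda]\to-\infty$ for every $y>0$. The two normalized families are thus exponentially equivalent, and they satisfy the same MDP [5, Theorem 4.2.13]. ∎

**Proof of Theorem 3.2.** By (5.9) and (5.12), for $\|f\|_\infty\le1$ and every $J$,
$$\limsup_{\lambda\to\infty}\lambda^{-1}\operatorname{Var}^\circ\langle f,\nu_\lambda\rangle\le C\eta_J^2+C_J\int|f|\kappa.\tag{5.13}$$
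Approximate $f\in\mathcal B$ in $L^1(\kappa)$ by uniformly bounded continuous functions. Then (5.13) shows that $\sigma^2(f)$ exists. It is a nonnegative quadratic form, and $\sigma^2(f_n)\to0$ whenever $f_n\to0$ boundedly and pointwise.

The variable $F_m$ is linear in $f$, and $T$ does not depend on $f$. The preceding proof therefore gives the MDP for the image of $\alpha^{-1}\lambda^{-1/2}\bar\nu_\lambda$ under each projection $\Pi\nu:=(\langle f_i,\nu\rangle)_{i\le n}$. Its rate function $I_\Pi$ is the Legendre transform of $u\mapsto\frac12\sigma^2(\sum u_if_i)$. Since $I_\Pi(\Pi\nu)\le I(\nu)$, the lower bound on $\mathcal M$ follows.

For the upper bound we use the usual projective limit argument (cf. [5, Section 4.6]). Fix $I_0\ge0$, and let $\mathcal K$ be the set of linear functionals $\nu$ on $\mathcal B$ with $\nu(f)^2\le2I_0\sigma^2(f)$ for all $f$. It is compact by Tychonoff's theorem. Its elements are continuous under bounded pointwise convergence, so they are signed measures, and $\mathcal K=\{I\le I_0\}$. By the Hahn–Banach theorem, $\Pi\mathcal K=\{I_\Pi\le I_0\}$.

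Let $\Gamma$ be a measurable set whose closure misses $\mathcal K$. By compactness there are a projection $\Pi$ and an open set $O\supset\Pi\mathcal K$ such that $\Pi\Gamma\subset O^c$. Since $I_\Pi>I_0$ on $O^c$, the finite-dimensional upper bound completes the proof. ∎

## 6. Proofs for the packing and nearest neighbor models

**Proof of Theorem 2.1.** We recall the chain argument of [14]. Let $D$ be the diameter of the balls. A chain of length $n$ from $x$ is a sequence of points $x=x_0,\dots,x_n$ with decreasing arrival times and $|x_i-x_{i-1}|\le D$. The acceptance of $x$ is determined by the points on chains from $x$. If $n(x)$ is the greatest length of such a chain, then $R:=D(n(x)+1)$ is a radius of stabilization. The expected number of chains of length $n$ is at most $(2^d\|\kappa\|_\infty)^n/n!$. Hence (A) holds, and Theorems 3.1 and 3.2 apply. ∎

**Proof of Theorem 2.2.** Realize the input as a unit intensity Poisson process on $W_\lambda\times[0,\infty)$, the last coordinate being time. We use the exponential stabilization proved in Section 3 of [16], after the change of unit length made there. It states that the accepted centers in a unit lattice cube are unaffected by any change of the input beyond a random distance $R$, where $\mathbf P[R>r]\le Ce^{-cr}$ uniformly in the cube and in $\lambda$.

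In Section 5, replace the points by the unit cubes $A$ meeting $W_\lambda$. Let $\varphi(A)$ be the sum of $f(\lambda^{-1/d}x)$ over the accepted centers $x\in A$. These summands are uniformly bounded. Let $\ell(A)$ be the least $j$ for which the conditional law of the accepted centers in $A$, given the input in $Q^*$, is a point mass; here $Q\in\mathcal D_j$ is the cube containing $A$. Up to null sets, the levels and summands have the locality property of Section 5.1, and $\mathbf P[\ell(A)>j]\le Ce^{-c2^j}$.

The proof of Theorem 3.1 for Poisson samples under (A) needs only two further facts. One is the independence of the input over disjoint cubes. The other is an exponential moment for the number of summands in a cube, which is now deterministic. That proof therefore applies, with the second bound in (5.9) replaced by $\operatorname{Var}G\le C_J\lambda$. ∎

**Proof of the MDPs in Theorem 4.1.** Let $R(x)$ be the distance from $x$ to its $k$th nearest neighbor, or $\operatorname{diam}W_\lambda$ if there is none. This is a radius of stabilization with $\tau(r)\le Ce^{-cr^d}$, and $\xi\le kR^\gamma$. With $\beta:=\min(1,d/\gamma)$ we have
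$$\Xi(A)^\beta\le CN(A)+C\sum_{x\in A}R(x)^d .$$

Bisect $W_\lambda$ repeatedly until the side length lies in $[1,2)$. Call a cube of this subdivision *sparse* if it contains at most $k$ points. If $x$ lies in no sparse cube, then $R(x)\le C$. Otherwise $R(x)\le2\operatorname{diam}Q$, where $Q$ is the maximal sparse cube containing $x$. Hence
$$\sum_{x\in A}R(x)^d\le CN(A)+CY,$$
where $Y$ is the total volume of the maximal sparse cubes meeting $A$.

Maximal sparse cubes are disjoint, and $\mathbf P[Q\text{ is sparse}]\le Ce^{-c|Q|}$. Summing over all families of disjoint cubes and using independence, we get
$$\mathbb Ee^{cY/2}\le\prod_{Q\cap A\neq\emptyset}\big(1+Ce^{-c|Q|/2}\big)\le e^{C|A|},$$
since at most $C|A|$ cubes of each generation meet $A$. The Cauchy–Schwarz inequality gives $(\mathrm M_\beta)$. Thus (B) holds if $\gamma\le d$, and (C) holds if $\gamma>d$. In the latter case $\beta/(4-2\beta)=d/(4\gamma-2d)$. ∎

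## 7. Proof of optimality

In this section the samples are Poisson and $F:=\langle1,\mu_\lambda\rangle$.

### 7.1. The moment condition

**Proof of Theorem 3.3(i).** Mark each point $x$ with a uniform sign $\omega_x$ and an independent copy $\varrho_x$ of $\varrho$. Put
$$\Omega_x:=\sum_{y\in B_{\varrho_x}(x)}\omega_y,\qquad \xi(x):=\operatorname{sign}\Omega_x,$$
with $\operatorname{sign}0=0$. Then $\varrho_x$ is a radius of stabilization, and $\mathbb EF=0$.

Let $F^{(r)}$ be the sum of the scores of the points with $\varrho_x\le r$. Given the positions and the radii, both $F^{(r)}$ and $F-F^{(r)}$ are odd increasing functions of the signs. By Harris' inequality, for every $y$,
$$\mathbf P[F>y]\ge\mathbf P\big[F^{(r)}>y,\ F-F^{(r)}\ge0\big]\ge\tfrac12\mathbf P[F^{(r)}>y].$$

Let $\Omega:=\sum_x\omega_x$, which has variance $\lambda$. A sum of $n$ independent signs has mean absolute value at least $c\sqrt n$. For large $\lambda$ the Mecke formula therefore gives
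$$\operatorname{Cov}(F^{(r)},\Omega)=\mathbb E\sum_{x:\ \varrho_x\le r}|\Omega_x|\ge\lambda\sigma_r,\qquad \sigma_r:=c\,\mathbb E[\varrho^{d/2};\varrho\le r],$$
with $c$ independent of $r$. Thus $\operatorname{Var}F^{(r)}\ge\sigma_r^2\lambda$.

The score defining $F^{(r)}$ satisfies (A). Applying Theorem 3.1 along subsequences, we get
$$\liminf_{\lambda\to\infty}\alpha_\lambda^{-2}\log\mathbf P\big[F>u\alpha_\lambda\sqrt\lambda\big]\ge-\frac{u^2}{2\sigma_r^2}.$$
Since $\sigma_r\to\infty$ as $r\to\infty$, the claim follows. ∎

### 7.2. The range of scales

Let $B_r$ denote the ball of radius $r$ about the center of $W_\lambda$.

**Lemma 7.1.** *Let $\xi\ge0$ satisfy (C). Suppose that, for all large $r$ with $B_{2r}\subset W_\lambda$, there is an event $E_r$ determined by the input in $B_r$ such that:*

- *$\mathbf P[E_r]\ge e^{-Cr^d}$;*
- *on $E_r$ we have $\Xi(B_r)\ge c_1r^{d/\beta}$, provided that some point lies outside $B_{2r}$.*

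*If $\alpha_\lambda=o(\lambda^{1/2})$ and $\alpha_\lambda\ge c\lambda^{\beta/(4-2\beta)}$ along a sequence, then along it*
$$\liminf\alpha_\lambda^{-2}\log\mathbf P\big[F-\mathbb EF\ge u\alpha_\lambda\sqrt\lambda\big]\ge-Cu^\beta\qquad\text{for all }u>0 .$$

**Proof.** Choose $r$ by $c_1r^{d/\beta}=2u\alpha_\lambda\sqrt\lambda$. Then $r^d=o(\lambda)$, $\lambda\tau(r)\to0$, and $r^d\le Cu^\beta\alpha_\lambda^2$.

Obtain $\mathcal P'$ from $\mathcal P_\lambda$ by resampling the input in $B_r$. It has the law of $\mathcal P_\lambda$ and is independent of $E_r$. For large $\lambda$, with probability at least $1/2$, the following all hold for $\mathcal P'$:

- every radius of stabilization is at most $r$;
- some point lies outside $B_{2r}$;
- $F(\mathcal P')\ge\mathbb EF-C\sqrt\lambda$;
- the total score in $B_{2r}$ is at most $Cr^d$.

The last two statements follow from the inequalities of Chebyshev and Markov. On this event the points outside $B_{2r}$ have the same scores in $\mathcal P'$ and in $\mathcal P_\lambda$. If $E_r$ also occurs, then
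$$F\ge\mathbb EF-C\sqrt\lambda-Cr^d+c_1r^{d/\beta}\ge\mathbb EF+u\alpha_\lambda\sqrt\lambda$$
for large $\lambda$, because $\beta<1$ and $\alpha_\lambda\to\infty$. This has probability at least $\frac12e^{-Cr^d}$. ∎

For large $u$, the conclusion of Lemma 7.1 contradicts the upper bound of any MDP with rate function $u^2/(2\sigma^2)$.

**End of the proof of Theorem 4.1.** Let $\gamma>d$ and $\beta=d/\gamma$. Let $E_r$ be the event that $B_r$ contains exactly one point and that this point lies in $B_{r/2}$. If any other point exists, the score of this point is at least $(r/2)^\gamma$. Lemma 7.1 applies. ∎

**Proof of Theorem 3.3(ii).** Color the points black or white by fair coins. Let $R(x)$ be the distance from $x$ to the nearest other black point, or $\operatorname{diam}W_\lambda$ if there is none. Let $n(x)$ be the number of other points closer to $x$ than every other black point, and put $\xi(x):=n(x)^a$.

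Then $R$ is a radius of stabilization with $\tau(r)\le Ce^{-cr^d}$. Since $\mathbf P[n(x)\ge n]\le2^{-n}$, condition (3.2) holds, and hence so does (C) with $\beta=1/(1+a)$.

Let $E_r$ be the event that $B_r$ contains no black point and $B_{r/4}$ contains at least $cr^d$ white points, where $c$ is small. Then $\mathbf P[E_r]\ge e^{-Cr^d}$. On $E_r$ each point of $B_{r/4}$ has score at least $(cr^d-1)^a$, so that $\Xi(B_r)\ge c_1r^{d(1+a)}=c_1r^{d/\beta}$. Lemma 7.1 completes the proof. ∎
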